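\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill\rule{2mm}{2mm}\par\medskip}

\title{Interval coloring of $(3,4)$-biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An interval coloring of a graph is a proper edge coloring by integers in which the colors at each vertex are
consecutive. A bipartite graph is $(a,b)$-biregular if the vertices of one part have degree $a$ and those of the
other part have degree $b$. Interval colorings are known to exist for all $(2,b)$-biregular graphs and all
$(3,6)$-biregular graphs. The first remaining case, $(a,b)=(3,4)$, has been open since the 1990s.
We settle this case: every $(3,4)$-biregular graph, with parallel edges allowed, has an interval coloring with at most seven colors.
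\end{abstract}

Keywords: Interval coloring, biregular graph, matching, link.

\section{Introduction}

Let $G$ be a finite graph, possibly with parallel edges. An {\em interval coloring} of $G$ assigns an integer to each edge
so that the edges incident to any one vertex receive distinct and consecutive integers. A bipartite graph $G=(X\cup Y,E)$ is
{\em $(a,b)$-biregular} if all vertices of $X$ have degree $a$ and all vertices of $Y$ have degree $b$.
Asratian and Kamalian \cite{AK} introduced interval colorings as a model for timetables without idle periods.
The following conjecture goes back to Hansen and Toft.

\begin{conjecture}[\cite{Hansen,JT}]
\label{conj}
Every $(a,b)$-biregular graph has an interval coloring.
\end{conjecture}

The conjecture holds for $a=2$ \cite{Hansen,HLT}, and Casselgren and Toft \cite{CT} proved it for $(a,b)=(3,6)$.
The smallest case not covered is $(a,b)=(3,4)$, where at least six colors are needed \cite{HL}.
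Pyatkin \cite{Pya} found an interval coloring with six colors when the graph has a cubic subgraph covering $Y$.
Yang and Li \cite{YL} gave a sufficient condition in terms of two $(2,3)$-biregular subgraphs.
Asratian, Casselgren, Vandenbussche and West \cite{ACVW} showed that six colors suffice if the vertex set can be partitioned into paths of lengths
$2$, $4$, $6$ or $8$ with ends in $X$. For simple graphs, Casselgren \cite{Cas} obtained such a partition with lengths up to $22$ in place of $8$.
The case $(3,4)$ is still listed as open in a recent paper of Casselgren and Petrosyan \cite{CP}.
Here we settle it by showing that every $(3,4)$-biregular graph has an interval coloring with at most seven colors.
We do not decide whether six colors always suffice.

The proof shares some features with the work of Chang, Liang, Pan and Zhu \cite{CLPZ} on antimagic labeling of regular graphs.
They cover the part $X$ of a $(d,d+1)$-biregular graph by a matching together with vertex disjoint {\em links}, which are paths
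of length two centered in $X$ (for $d=3$, see also \cite{BBV}). After reserving one edge at each vertex, they label trails alternately with small and large labels, and use the links
to correct the remaining vertices. We borrow their notion of a link and use a similar covering for $d=3$, but ask for two disjoint matchings
on the same vertices. This calls for a different existence proof, and the links may then overlap. The seventh color pays for the overlaps.
The pattern in which the colors $1,\ldots,6$ are laid along paths is taken from \cite{ACVW}.

\section{A lemma}

This section supplies the matchings from which the coloring is built. In a $(3,4)$-biregular graph, $X$ always denotes the set of vertices of degree $3$ and
$Y$ the set of vertices of degree $4$. Two disjoint matchings are {\em twin matchings} if both cover $Y$ and they cover the same subset of $X$.
A graph with bridges may have no twin matchings, so we first cut it into pieces and complete each piece to a biregular graph.

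A {\em cap} consists of vertices $y\in Y$ and $x'\in X$ joined by three parallel edges. We call $x'$ the {\em tip} of the cap, and the fourth edge at $y$ its {\em stem}.

Let $G$ be a connected $(3,4)$-biregular graph and fix $r_0\in X$. The {\em far end} of a bridge $e$ is the end separated from $r_0$ in $G-e$, and the
other end is the {\em near end}. Let $f_1,\ldots,f_p$ be the bridges whose far ends lie in $X$. Denote these far ends by $r_1,\ldots,r_p$, numbered in
order of non-decreasing distance from $r_0$. The graph $G-\{f_1,\ldots,f_p\}$ has components $G_0,\ldots,G_p$ with $r_i\in V(G_i)$, and the near end of
$f_i$ lies in some $G_j$ with $j<i$.

Let $H_i$ be obtained from $G_i$ by adding, as pendant edges, the bridges $f_j$ whose near ends lie in $G_i$. The new pendant vertices belong to $X$.
Take two copies of $H_i$, identify each new pendant vertex with its copy, and then attach a new cap, by its stem, to each vertex of degree $2$.
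The resulting graph $\widehat G_i$ is $(3,4)$-biregular. We regard the first copy of $G_i$ as $G_i$ itself, and for $i\ge1$ we regard the stem attached to $r_i$ as $f_i$.
In this way each vertex of $G_i$ has the same incident edges in $\widehat G_i$ as in $G$.

\begin{lemma}
\label{key}
Each $\widehat G_i$ has twin matchings. For $i\ge1$ they can be chosen so that $r_i$ is not covered.
\end{lemma}

We need the parity factor theorem of Lov\'asz \cite{Lov}. For a function $a$ on vertices, write $a(S)=\sum_{v\in S}a(v)$, and let $e(S,R)$ be the number of edges between
disjoint sets $S$ and $R$. Let $H$ be a graph and let $a,b$ be integer functions on $V(H)$ with $0\le a(v)\le b(v)$ and $a(v)\equiv b(v)\pmod 2$.
The theorem states that $H$ has a spanning subgraph $C$ with $d_C(v)\in\{a(v),a(v)+2,\ldots,b(v)\}$ for all $v$ if and only if
$$\delta(S,R)=b(S)-a(R)+d_H(R)-e(S,R)-q(S,R)\ge0$$
for all disjoint $S,R\subseteq V(H)$. Here $q(S,R)$ is the number of components $K$ of $H-(S\cup R)$ for which $b(V(K))+e(V(K),R)$ is odd.
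The next lemma follows by the counting that is customary for factors of regular graphs.

\begin{lemma}
\label{even}
Assume $H$ is a bridgeless graph, $U\subseteq V(H)$, and $h:U\to\{0,2\}$ satisfies
$$\varepsilon=\sum_{v\in U}\left|h(v)-\tfrac12d_H(v)\right|<2.$$
Then $H$ has a spanning subgraph $C$ in which all degrees are even and $d_C(v)=h(v)$ for $v\in U$.
\end{lemma}
\begin{proof}
Put $a(v)=b(v)=h(v)$ for $v\in U$, and $a(v)=0$, $b(v)=2d_H(v)$ for $v\notin U$. Let $S,R$ be disjoint and let $V'=V(H)-(S\cup R)$.
Since $b$ is even, a component counted by $q(S,R)$ sends an odd number of edges to $R$. As $H$ is bridgeless, it sends at least two edges to $S\cup R$. Hence
$$2q(S,R)\le e(S\cup R,V')\le d_H(S)+d_H(R)-2e(S,R). \eqno(1)$$
By the choice of $a$ and $b$,
$$b(S)-a(R)\ge \tfrac12d_H(S)-\tfrac12d_H(R)-\varepsilon. \eqno(2)$$
From (1) and (2) we get $\delta(S,R)\ge-\varepsilon>-2$. Both $q(S,R)$ and $d_H(R)-e(S,R)$ have the parity of $e(R,V')$, so $\delta(S,R)$ is even.
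Thus $\delta(S,R)\ge0$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{key}.}
Delete all bridges of $G$, and let $K$ be one of the resulting components that lies in $G_i$ (possibly a single vertex).
Let $D$ be the set of bridges $f_j$ with near end in $K$. If $|D|\le1$, let $K^*=K$. If $|D|\ge2$, let $K^*$ be obtained from $K$ by adding the edges of $D$ and
identifying their far ends. In both cases $K^*$ is bridgeless. Put $h(y)=2$ for $y\in Y\cap V(K)$. If $i\ge1$ and $r_i\in V(K)$, also put $h(r_i)=0$.

An edge of $G$ that is incident to $Y\cap V(K)$ and is absent from $K^*$ contributes $1/2$ to $\varepsilon$. Such an edge is either the only member of $D$ or the unique bridge with far end in $K$.
If $i\ge1$ and $r_i\in V(K)$, then the latter bridge is $f_i$, which is not incident to $Y\cap V(K)$, and $r_i$ contributes at most $1$. So $\varepsilon\le3/2$ in this case,
and $\varepsilon\le1$ otherwise. Let $C_K$ be the subgraph of $K^*$ given by Lemma \ref{even}.

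The edges of all the $C_K$ form a subgraph of $H_i$ with degree $2$ at each vertex of $Y\cap V(G_i)$, degree $0$ or $2$ at each vertex of $X\cap V(G_i)$, and degree $0$ at $r_i$ if $i\ge1$.
Take these edges in both copies of $H_i$, together with two parallel edges from each new cap. They form vertex disjoint even cycles in $\widehat G_i$ that cover all vertices of degree $4$, and miss $r_i$ if $i\ge1$.
Alternate edges of these cycles give the twin matchings. This proves Lemma \ref{key}.

\section{Proof of the main result}

We can now prove our theorem. For integers $a<b$, write $[a,b]=\{a,a+1,\ldots,b\}$.

\begin{theorem}
\label{main}
Every $(3,4)$-biregular graph has an interval coloring with colors from $[1,7]$.
\end{theorem}

We first describe the idea. As in \cite{ACVW}, the edges are split into a red and a blue subgraph, each consisting of paths and cycles.
The red edges are colored alternately $3$ and $4$. A blue path is colored $2,1,2,\ldots$ from one end and $5,6,5,\ldots$ from the other.
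A vertex of $X$ with only one red edge must then be either {\em low}, with colors $1,2,3$, or {\em high}, with colors $4,5,6$.
The two ends of a red path must be of different kinds, and on a blue path the low vertices must precede the high ones.

We make one of the twin matchings red. Each red path will then have exactly one end that is not covered by this matching, and the blue edges at that end form a link.
If a blue path contains only one link, we change from low to high at its center. The center can then accept whichever color its red path delivers.

The difficulty is that overlapping links lie on the same blue path. We make all their centers high. If such a center receives the color $3$, we replace it by $7$.
This is allowed provided that the other end of the edge has blue colors $5$ and $6$. Most of the work goes into choosing the red subgraph so that this is so.

\begin{lemma}
\label{color}
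Assume $G$ is a $(3,4)$-biregular graph with twin matchings $M,N$, and $T$ is the set of vertices not covered by them.
\begin{itemize}
\item[(i)] $G$ has an interval coloring with colors from $[1,7]$.
\item[(ii)] If a cap with tip $x'$ has its stem $f$ incident to a vertex $r\in T$, then for each $c\in[1,7]$ the graph $G-x'$ has an interval coloring with colors from $[1,7]$ in which $f$ has color $c$.
\item[(iii)] If $T$ is the set of centers of a family of vertex disjoint links, then $G$ has an interval coloring with colors from $[1,6]$.
\end{itemize}
\end{lemma}

Part (iii) is not needed for the theorem. It treats the case in which $M$ belongs to a covering pair in the sense of \cite{CLPZ}. It includes the theorem of Pyatkin \cite{Pya},
because a cubic subgraph covering $Y$ contains twin matchings and leaves only one edge from each vertex of $Y$ to $T$.

Given Lemma \ref{color}, the theorem follows. We may assume that the graph is connected, and we use the notation of Section 2.
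By Lemma \ref{key} and part (i) applied to $\widehat G_0$, the edges incident to vertices of $G_0$ can be colored from $[1,7]$, with distinct consecutive colors at each vertex of $G_0$.
Now consider $i=1,2,\ldots,p$ in turn. Of the edges incident to vertices of $G_i$, only $f_i$ has been colored so far.
By Lemma \ref{key} and part (ii) applied to $\widehat G_i$, the coloring extends to the others, with distinct consecutive colors at each vertex of $G_i$.

\bigskip
The rest of the section is devoted to Lemma \ref{color}.
\bigskip

Direct the edges of $M\cup N$ from $Y$ to $X$, and all other edges from $X$ to $Y$. Two edges enter each vertex of $Y$.
A vertex $x\in X-T$ is entered by one edge of $N$, say from $y$, and is left by exactly one edge, say to $y'$. We call the vertex $x$ an {\em arc} with {\em tail} $y$ and {\em head} $y'$ (possibly $y=y'$).
For $j=0,1,2$, let
$$Y_j=\{y\in Y:\mbox{ exactly $j$ edges join $y$ to $T$}\}.$$
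A vertex of $Y_j$ is the tail of one arc and the head of $2-j$ arcs. Let $J$ be the graph with vertex set $T$ in which each $y\in Y_2$ is an edge
joining the two neighbors of $y$ in $T$. Loops and parallel edges may occur in $J$.

For each $t\in T$ we reserve an edge $\sigma(t)$ of $G$ incident to $t$, and we say that the end of $\sigma(t)$ in $Y$ is {\em occupied}.
We also declare each vertex of $T$ to be either {\em free} or {\em fixed}. We require the following.
\begin{itemize}
\item[(R1)] The reserved edges form a matching.
\item[(R2)] The vertices of a component of $J$ are all free or all fixed. Every vertex of $Y_2$ adjacent to a free vertex is occupied.
\item[(R3)] If $t$ is fixed, then $\sigma(t)$ has an end in $Y_2$ or is the stem of a cap.
\end{itemize}

These requirements are met by the following {\em standard choice}. Suppose first that a component of $J$ is a tree with $n$ vertices. It is joined to $Y_1$ by $3n-2(n-1)\ge3$ edges of $G$.
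Reserve any one of these edges for its end $t_0\in T$. For every other vertex $t$ of the tree, let $y\in Y_2$ be the first edge of the path in $J$ from $t$ to $t_0$, and put $\sigma(t)=ty$.
The vertices of this component are declared free. Any other component of $J$ has a connected spanning subgraph with exactly one cycle, so its vertices can be assigned distinct incident edges of $J$.
Let $\sigma(t)$ be an edge of $G$ from $t$ to the member of $Y_2$ assigned to $t$. The vertices of this component are declared fixed.

The construction below uses only (R1)--(R3). From now on, the {\em link} at $t\in T$ consists of the two edges at $t$ other than $\sigma(t)$ (they may be parallel).
A {\em chain} is a component of the union of all links. It is either a cycle or a path with both ends in $Y$, and in the second case we call it {\em open}.
Two link edges meet at a vertex of $Y$ exactly when it is an unoccupied vertex of $Y_2$. So by (R2), the link at a free vertex is an open chain by itself, and we call this chain {\em free}.
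All other chains are {\em fixed}. An end of an open chain is either an unoccupied vertex of $Y_1$ or an occupied vertex of $Y_2$.

Next we give each open chain a direction. Define an auxiliary bipartite graph $B$, possibly with parallel edges. One part consists of the open chains and the vertices of $Y_0$, and the other part consists of the arcs.
\begin{itemize}
\item A vertex $y\in Y_0$ is joined to the two arcs with head $y$.
\item An open chain has one edge for each of its ends $y$. This edge goes to the arc with head $y$ if $y\in Y_1$, and to the arc with tail $y$ if $y\in Y_2$.
\end{itemize}
All vertices of the first part have degree $2$. An arc receives at most one edge on account of its head and at most one on account of its tail.
Hence $E(B)$ is the union of two matchings, each of which covers the first part. Choose one of them. It selects one end of each open chain.
Call this end the {\em front} and the other end the {\em rear}. As either matching may be chosen, we can prescribe the front of any one open chain.

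Let $A$ be the set of arcs whose tail lies in $Y_2$ and is the front of a fixed chain. No arc is incident to two edges of the chosen matching, and therefore:
\begin{itemize}
\item[(A1)] A front in $Y_1$ is not the head of an arc of $A$.
\item[(A2)] A vertex of $Y_0$ is the head of at most one arc of $A$.
\end{itemize}

Now we extend the reserved edges to a matching that covers $Y$. Start with $Z=\emptyset$. As long as there is an unoccupied vertex $y\in Y-Z$ such that every arc with head $y$
belongs to $A$ or has its tail in $Z$, add $y$ to $Z$. In particular, all unoccupied vertices of $Y_2$ are added. When the process stops, let $P$ consist of one edge at each $y\in Y$, as follows.
\begin{enumerate}
\item If $y$ is occupied, take the reserved edge at $y$.
\item If $y\in Z$, take the edge of $N$ at $y$.
\item Otherwise there is an arc $x\notin A$ with head $y$ whose tail is not in $Z$. Take the edge directed from $x$ to $y$.
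\end{enumerate}
An arc is covered under rule 2 only if its tail is in $Z$, and under rule 3 only if its tail is not in $Z$. So $P$ is a matching. It covers $Y\cup T$ and is disjoint from $M$.
Let $W$ be the set of arcs not covered by $P$. The tail of an arc of $A$ is occupied and hence is not in $Z$. Thus
$$A\subseteq W. \eqno(3)$$

Call the edges of $M\cup P$ {\em red} and all other edges {\em blue}. A vertex of $Y$ has two edges of each kind. A vertex of $T\cup W$ has one red edge and two blue edges, and the
other vertices of $X$ have two red edges and one blue edge. So the components of the red subgraph and of the blue subgraph are even cycles, and paths with both ends in $X$.
We refer to these components as red or blue paths and cycles. A red path has even length and alternates between $M$ and $P$, so it has one end in $W$ and the other in $T$.
The blue edges at $T$ are the link edges. If $y\in Z$, then both blue edges at $y$ enter $y$. If $y\in Y-Z$, then one blue edge enters $y$ and the other is the edge of $N$ at $y$.

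\begin{lemma}
\label{join}
Assume $Q$ is a path of blue edges that joins two distinct ends of open chains and contains no link edge. Then one end of $Q$ is the front of a fixed chain, and the other end is a rear.
\end{lemma}
\begin{proof}
Every vertex of $X$ on $Q$ is an arc of $W$, and its neighbors on $Q$ are its tail and its head. Its edge of $N$ is blue, so its tail is not in $Z$.
By the definition of $Z$, an arc on $Q$ whose head is in $Z$ must therefore belong to $A$.

Start at any arc on $Q$ and move along $Q$ to its head. If the head is not in $Z$, then its second blue edge is in $N$ and is not a link edge. So the head is not an end of $Q$, and it is the tail of the next arc on $Q$.
Continuing in this direction, we reach an arc $x$ on $Q$ with head $z\in Z$. Then $x\in A$. The tail of $x$ is the front of a fixed chain. It is incident to a link edge, so it is an end of $Q$.

The second blue edge at $z$ also enters $z$. If $z$ were an inner vertex of $Q$, it would be the head of a second arc on $Q$. That arc would also lie in $A$, contrary to (A2).
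So $z$ is the other end of $Q$. It is entered by a link edge and is the head of $x$, so $z\in Y_1$. By (A1), $z$ is a rear.
\end{proof}

\begin{lemma}
\label{order}
Each blue path can be written as $x_0y_1x_1\cdots y_mx_m$, and each vertex of $X$ that is not free can be declared {\em low} or {\em high}, so that the following hold.
\begin{itemize}
\item[(a)] On a blue path, the front of each chain precedes its rear.
\item[(b)] The sequence $x_0,\ldots,x_m$ consists of one or more low vertices, then at most one free vertex, then one or more high vertices. All vertices of $X$ on blue cycles are high.
\item[(c)] If $t$ is fixed and $\sigma(t)=ty$, then $t$ is high and both blue edges at $y$ lead to high vertices.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{join}, consecutive open chains on a blue path or cycle face each other with one front and one rear. So the component can be traversed in such a direction that
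every open chain is entered at its front. We use this direction, and obtain (a). By the same lemma, a chain that is preceded by a chain is fixed.
This also applies to the only open chain on a cycle, which is preceded by itself. Hence a blue cycle contains no free vertex, and on a blue path only the first chain can be free.

Declare all vertices of $X$ on blue cycles high. On a blue path with a free vertex $x_j$, declare $x_0,\ldots,x_{j-1}$ low and $x_{j+1},\ldots,x_m$ high.
Here $0<j<m$, as $x_j$ has two blue edges. On any other blue path, declare $x_0$ low and $x_1,\ldots,x_m$ high. Then (b) holds and all fixed vertices are high.

Let $t$ be fixed and $\sigma(t)=ty$. If $\sigma(t)$ is a stem, then the two blue edges at $y$ are parallel and form a blue cycle. As (c) is clear when $y$ lies on a blue cycle,
by (R3) we may assume that $y\in Y_2$ and that $y=y_i$ lies on a blue path. The second edge from $T$ to $y$ is a link edge by (R1), and it comes from a fixed vertex by (R2). So $y$ is an end of a fixed chain.

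If the path has a free vertex $x_j$, then this chain comes after the chain $y_jx_jy_{j+1}$ and is disjoint from it. So $i\ge j+2$, and $x_{i-1},x_i$ are high.
If the path has no free vertex, it suffices to show that $i\ge2$. Suppose $i=1$. Then $y$ is the front of its chain by (a). As $y$ is occupied, $y\notin Z$, so the blue edge $x_0y$, which is not a link edge, belongs to $N$.
Thus $x_0$ is the arc with tail $y$, and $x_0\in A$. By (3), $x_0$ has two blue edges, a contradiction.
\end{proof}

\noindent{\bf Proof of Lemma \ref{color}.}
We begin with (i). The edges are colored in four steps.
\begin{enumerate}
\item Color each red component alternately with $3$ and $4$. On a red path, the edge at the end in $W$ gets color $3$ if that end is low, and color $4$ if it is high.
\item Declare a free vertex $t$ low if $\sigma(t)$ has color $3$, and high if $\sigma(t)$ has color $4$.
\item Color each blue cycle alternately with $5$ and $6$. On a blue path $x_0y_1x_1\cdots y_mx_m$, the edges $y_ix_i$ and $x_iy_{i+1}$ (where they exist) get the colors $1$ and $2$, respectively, if $x_i$ is low.
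They get the colors $5$ and $6$, respectively, if $x_i$ is high.
\item For each fixed vertex $t$ such that $\sigma(t)$ has color $3$, change this color to $7$.
\end{enumerate}

Consider a vertex of $X$. If it is an end of a blue path, then its red edges have colors $3,4$, and by (b) its blue edge has color $2$ or $5$.
If it is free or belongs to $W$, then it has colors $1,2,3$ when low and $4,5,6$ when high.
If it is fixed, then it is high by (c), and it has colors $4,5,6$ or $5,6,7$.

Now consider $y\in Y$. After step 3 its red edges have colors $3,4$. By (b), no high vertex precedes a low vertex on a blue path, whatever was decided in step 2.
So the blue colors at $y$ are $\{1,2\}$, $\{2,5\}$ or $\{5,6\}$, and the four colors at $y$ are consecutive. Step 4 changes at most one edge at $y$. If it changes one, then the blue colors at $y$ are $5,6$ by (c),
and $y$ ends up with $4,5,6,7$. This proves (i).

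We turn to (ii). Let $f=ry$. Then $y\in Y_1$, and $x'$ is an arc whose tail and head are both $y$.
Replacing every color $c$ by $8-c$ preserves interval colorings. So it suffices to realize on $f$ one color from each of the sets
$$\{4\},\quad\{1,7\},\quad\{2,6\},\quad\{3,5\}.$$
We use two choices of reserved edges. In both, $r$ is free if its component of $J$ is a tree, and fixed otherwise.

First let $\sigma(r)=f$. If $r$ is free, this is one of the standard choices. If $r$ is fixed, take a standard choice and change $\sigma(r)$ to $f$, which preserves (R1)--(R3).
Then $ryx'$ is a red path, and $y,x'$ form a blue cycle of length two. If $r$ is fixed, the link at $r$ gets the colors $5,6$.
If $r$ is free, then $f$ gets color $3$, because $x'$ is high. In this case $y$ is not occupied by a fixed vertex, so we may instead declare $x'$ low and color its blue cycle with $1,2$.
The verification above still applies, and now the link at $r$ gets the colors $5,6$.
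Since $y$ has degree one in $G-x'$, the edge $f$ may be given either of the colors $4$ and $7$ whenever the link at $r$ has colors $5,6$.
We have thus realized $4$ and $7$ in both cases, and also $3$ if $r$ is free.

Next take a standard choice with $\sigma(r)\ne f$. Then $y$ is an end of the open chain containing $r$. The only blue edge at $y$ other than $f$ goes to $x'$, whose other two edges are red.
So this chain lies on a blue path, and $r=x_i$ for some $i$. If we prescribe $y$ to be the rear, then $f=x_iy_{i+1}$ by (a), and $f$ gets color $2$ or $6$.
If $r$ is fixed and we prescribe $y$ to be the front, then $f=y_ix_i$ and $x_i$ is high, so $f$ gets color $5$. This proves (ii).

Finally we prove (iii). As the given links are vertex disjoint, each $y\in Y_2$ is joined to $T$ by an edge that lies in none of them. Each vertex of $T$ is incident to only one such edge.
So no component of $J$ has more edges than vertices, and a standard choice occupies every vertex of $Y_2$. We may then declare all vertices of $T$ free without violating (R1)--(R3).
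Step 4 changes nothing, and only the colors in $[1,6]$ are used.

Lemma \ref{color} is now established, and Theorem \ref{main} follows.

\begin{thebibliography}{99}

\bibitem{ACVW} A. S. Asratian, C. J. Casselgren, J. Vandenbussche and D. B. West,
{\em Proper path-factors and interval edge-coloring of $(3,4)$-biregular bigraphs}, J. Graph Theory 61 (2009), 88--97.

\bibitem{AK} A. S. Asratian and R. R. Kamalian, {\em Investigation on interval edge-colorings of graphs},
J. Combin. Theory Ser. B 62 (1994), 34--43.

\bibitem{BBV} K. B\'erczi, A. Bern\'ath and M. Vizer, {\em A note on V-free $2$-matchings}, arXiv:1505.03717.

\bibitem{Cas} C. J. Casselgren, {\em A note on path factors of $(3,4)$-biregular bipartite graphs},
Electron. J. Combin. 18 (2011), \#P218.

\bibitem{CP} C. J. Casselgren and P. A. Petrosyan, {\em Local measures of interval edge-uncolorability}, manuscript, 2026, arXiv:2609.15873.

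\bibitem{CT} C. J. Casselgren and B. Toft, {\em On interval edge colorings of biregular bipartite graphs with small vertex degrees},
J. Graph Theory 80 (2015), 83--97.

\bibitem{CLPZ} F. Chang, Y. Liang, Z. Pan and X. Zhu, {\em Antimagic labeling of regular graphs}, J. Graph Theory 82 (2016), 339--349.

\bibitem{Hansen} H. M. Hansen, {\em Scheduling with minimum waiting periods} (in Danish), Master's thesis, Odense University, 1992.

\bibitem{HL} D. Hanson and C. O. M. Loten, {\em A lower bound for interval colouring bi-regular bipartite graphs},
Bull. Inst. Combin. Appl. 18 (1996), 69--74.

\bibitem{HLT} D. Hanson, C. O. M. Loten and B. Toft, {\em On interval colourings of bi-regular bipartite graphs},
Ars Combin. 50 (1998), 23--32.

\bibitem{JT} T. R. Jensen and B. Toft, {\em Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{Lov} L. Lov\'asz, {\em The factorization of graphs. II}, Acta Math. Acad. Sci. Hungar. 23 (1972), 223--246.

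\bibitem{Pya} A. V. Pyatkin, {\em Interval coloring of $(3,4)$-biregular bipartite graphs having large cubic subgraphs},
J. Graph Theory 47 (2004), 122--128.

\bibitem{YL} F. Yang and X. Li, {\em Interval coloring of $(3,4)$-biregular bigraphs having two $(2,3)$-biregular bipartite subgraphs},
Appl. Math. Lett. 24 (2011), 1574--1577.

\end{thebibliography}
\end{document}
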